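\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\half}{\tfrac12}

\title{Counting critical zeros with one projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pearce-Crump recently showed, by Selberg's method, that the critical line carries more than $6.78\%$ of the non-trivial zeros of the Riemann zeta function. We prove this in about two pages from textbook facts, with one half in place of $6.78\%$. The proof combines one contour integral with the Cauchy--Schwarz inequality against the kernel of an orthogonal projection. This projection replaces the inertia and rank--trace arguments of the pair-correlation method.
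\end{abstract}

\section{Introduction}
\label{sec:intro}

Write $\rho=\beta+i\gamma$ for a non-trivial zero of $\zeta(s)$. Counting with multiplicity, suppose that $N(T)$ such zeros have $0<\gamma\le T$ and that $N_0(T)$ of these have $\beta=\half$, and put
\[
 \kappa_0=\liminf_{T\to\infty}\frac{N_0(T)}{N(T)}.
\]
After Hardy \cite{Hardy} had shown that $N_0(T)\to\infty$, Selberg \cite{Selberg} proved that $\kappa_0>0$. By optimising Selberg's argument, Pearce-Crump \cite[Theorem~1.1]{PC} has obtained $\kappa_0>0.0678190$. Larger values come from Levinson's method and, since 2026, from pair correlation. Section~\ref{sec:history} reviews these.

Our aim is to reach Pearce-Crump's bound by as short a route as we can, with all the work on the page. The route gives more.

\begin{theorem}\label{thm:main}
We have $\kappa_0\ge\half$. In particular, $\kappa_0>0.0678190$.
\end{theorem}

\begin{remark}
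The contribution here is the proof, since $\kappa_0>\frac23$ is already known \cite{AF,Lamzouri,Ye}. Our argument is not an instance of Selberg's method, so it does not bear on the question, studied in \cite{PC}, of how much that method can give.
\end{remark}

\subsection{The projection method}

For $T,L>0$ define
\begin{equation}\label{eq:SI}
 S(u)=\sum_{|\gamma|\le T}e^{(\rho-1/2)u},
 \qquad
 I=\int_0^L\!\!\int_0^L|S(u-v)|^2\,du\,dv.
\end{equation}
Here and below, sums over zeros include multiplicity. We bound $I$ from both sides.

For the lower bound, regard each term of $S$ as a vector in $L^2[0,L]$. The vectors belonging to a zero and to its mirror image in the critical line have inner product $L$, wherever the zero lies. This inner product is unchanged by orthogonal projection onto a subspace containing \emph{either one} of the two vectors. A pair of zeros off the line therefore costs only one dimension, and this leads to
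\[
 4L^2N(T)^2\le\bigl(N(T)+N_0(T)\bigr)I.
\]

For the upper bound, Landau's formula shows that $S(u)$ is, up to a small error, a row of narrow peaks at $u=0$ and at the logarithms of the prime powers. When $e^L$ is a little smaller than $T$, adding up their squares gives
\[
 I\le\bigl(\tfrac83+o(1)\bigr)L^2N(T).
\]
Together the two bounds say that $N(T)+N_0(T)\ge(\frac32-o(1))N(T)$.

\subsection{Summary of the paper}

Section~\ref{sec:history} describes earlier work and what we take from it. Section~\ref{sec:projection} proves the lower bound, and Section~\ref{sec:analytic} proves the upper bound from four classical estimates stated there. Section~\ref{sec:proportions} deduces Theorem~\ref{thm:main}. It ends with a supplement, not needed for that theorem, in which a second projection recovers the known result that two thirds of the zeros are simple and on the line.

\section{Historical context: mollifiers and pair correlation}
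\label{sec:history}

\subsection{The methods of Selberg and Levinson}

Selberg counts the sign changes of Hardy's function after damping it by the squared modulus of a Dirichlet polynomial. The constant in \cite{PC} comes from Zhuravlev's quantitative version of this scheme. It requires an approximate functional equation, the asymptotic evaluation of a four-fold arithmetic sum, and a computation in interval arithmetic.

Levinson \cite{Levinson} applied the argument principle to a mollified combination of $\zeta$ and $\zeta'$ and obtained $\kappa_0>\frac13$, which Conrey \cite{Conrey} raised to $\frac25$. Young \cite{Young} gave a short evaluation of the mollified second moment on which Levinson's theorem rests.

\subsection{The pair-correlation method}

Assuming the Riemann hypothesis, Montgomery \cite{Montgomery} deduced from a mean square over the zeros that at least two thirds of them are simple. Unconditional forms of that mean square appear in \cite{MZ,Aryan,BGST}. In 2026 an argument found by the language model Claude, and verified by Alp\"oge and Furman \cite{AF}, showed unconditionally that more than $67.25\%$ of the zeros are simple and on the line. It compresses Weil's Hermitian form to a finite matrix, bounds the number of positive eigenvalues by the law of inertia (compare Bombieri \cite{Bombieri}), and applies a rank--trace inequality.

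Two shorter proofs followed. Lamzouri \cite{Lamzouri} attaches an exponential function to each zero and splits each pair off the line into a sum and a difference. He then estimates three ranges of coefficients in a basis adapted to three nested spaces. For the analytic input he quotes the pair-correlation theorem of \cite{BGST} and removes the weight it contains. Ye \cite{Ye} derives the pair-correlation asymptotic directly, by the contour argument of Murty and Zaharescu \cite{MZ}. The counting step in \cite{Ye} uses inertia and the splitting of an operator into its positive and negative spectral parts. These two papers are the closest to ours.

\subsection{Borrowed and new ingredients}

The plan of comparing the number of zeros with a Hilbert--Schmidt norm is that of \cite{AF}, and one half was the first proportion reached in that work \cite{Half}. The exponentials and the double integral $I$ are Lamzouri's. Lemma~\ref{lem:landau} is a version of Landau's formula \cite{Landau}, in the uniform shape given to it by Gonek \cite{Gonek} and by Ford and Zaharescu \cite[Lemma~1]{FZ}. In squaring it one integer at a time we follow the argument of \cite{MZ} as presented in \cite{Ye}.

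The new step is to project onto the exponentials of the zeros on \emph{one side} of the critical line, together with those on it. Every zero then contributes exactly $L$, and no term of uncertain sign is left to estimate. Proposition~\ref{prop:projection} could also be deduced from the inertia bound of \cite{AF}, but this choice makes eigenvalues, inertia and rank--trace inequalities unnecessary.

There are smaller savings on the analytic side. We need only an upper bound for one integral, rather than an asymptotic formula for a class of test functions. The gamma factor is treated as the peak at $n=1$, so it needs no separate mean value. There is no smoothing and no dyadic decomposition.

\section{The projection inequality}
\label{sec:projection}

Fix $T,L>0$, and abbreviate $N=N(T)$ and $N_0=N_0(T)$. All zeros in this section have $|\gamma|\le T$. There are $2N$ of them, of which $2N_0$ are on the critical line, and the reflection $\rho\mapsto\rho^*=1-\bar\rho$ permutes them and preserves multiplicity. Nothing else about $\zeta(s)$ is used here.

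We work in $L^2[0,L]$ with $\langle f,g\rangle=\int_0^Lf\bar g$, and put $e_\rho(u)=e^{(\rho-1/2)u}$. Since $\overline{e_{\rho^*}(v)}=e^{-(\rho-1/2)v}$, we have
\begin{equation}\label{eq:mirror}
 \langle e_\rho,e_{\rho^*}\rangle=L,
 \qquad
 S(u-v)=\sum_\rho e_\rho(u)\overline{e_{\rho^*}(v)}.
\end{equation}
For a subspace $V$ with orthonormal basis $\phi_1,\dots,\phi_d$, let $P_V$ be the orthogonal projection onto $V$, and let $k_V(u,v)=\sum_j\phi_j(u)\overline{\phi_j(v)}$ be its kernel. The $d$ terms of $k_V$ are orthonormal in $L^2([0,L]^2)$, so $\iint|k_V|^2=d$. Also, by \eqref{eq:mirror},
\begin{equation}\label{eq:pairing}
 \int_0^L\!\!\int_0^LS(u-v)\overline{k_V(u,v)}\,du\,dv
 =\sum_\rho\sum_j\langle e_\rho,\phi_j\rangle\langle\phi_j,e_{\rho^*}\rangle
 =\sum_\rho\langle P_Ve_\rho,e_{\rho^*}\rangle.
\end{equation}

\begin{proposition}\label{prop:projection}
We have $4L^2N^2\le(N+N_0)I$.
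\end{proposition}

\begin{proof}
Let $V$ be the span of the $e_\rho$ with $\beta\ge\half$. Half of the $2N-2N_0$ zeros off the line have $\beta>\half$, so
\[
 \dim V\le(N-N_0)+2N_0=N+N_0.
\]
For every zero $\rho$, at least one of $e_\rho$ and $e_{\rho^*}$ lies in $V$. As $P_V$ is self-adjoint, in either case
\[
 \langle P_Ve_\rho,e_{\rho^*}\rangle=\langle e_\rho,P_Ve_{\rho^*}\rangle
 =\langle e_\rho,e_{\rho^*}\rangle=L.
\]
Thus \eqref{eq:pairing} equals $2NL$, and the Cauchy--Schwarz inequality gives $(2NL)^2\le I\dim V$.
\end{proof}

\section{Landau's formula and the mean square}
\label{sec:analytic}

Let $\Lambda$ be the von Mangoldt function. We quote the following classical estimates. All implied constants are absolute.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
 \item $N(T)\sim\frac{T}{2\pi}\log T$ \cite[Corollary~14.3]{MV}.
 \item Every interval $[Y,Y+1]$ with $Y\ge2$ contains a number $T$ such that $\frac{\zeta'}{\zeta}(\sigma\pm iT)\ll\log^2T$ for $-1\le\sigma\le2$ \cite[Lemma~12.2]{MV}. Having fixed the implied constant, we call such $T$ \emph{admissible}.
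 \item $-\frac{\zeta'}{\zeta}(-1+it)=\log(|t|+2)+O(1)$ for real $t$. This is Stirling's formula inserted in the functional equation
 $\frac{\zeta'}{\zeta}(s)=\log2\pi+\frac\pi2\cot\frac{\pi s}2-\frac{\Gamma'}{\Gamma}(1-s)-\frac{\zeta'}{\zeta}(1-s)$.
 \item $\sum_{n\le y}\Lambda(n)/n=\log y+O(1)$ for $y\ge1$ (Mertens; see \cite[Theorem~2.7]{MV}).
\end{enumerate}

Let $T$ be large and admissible, and write $\ell=\log T$. The shape of each peak is
\[
 K(v)=\frac1{2\pi}\int_{-T}^Te^{ivt}\,dt=\frac{\sin Tv}{\pi v},
 \qquad\text{which satisfies}\qquad
 |K(v)|\le\frac1{|v|},\quad\int_\R K^2=\frac T\pi.
\]
The heights are given by $a_1=\ell$ and $a_n=-\Lambda(n)/\sqrt n$ for $n\ge2$.

\begin{lemma}\label{lem:landau}
There is a function $R$ with $\int_\R|R|^2\ll T$ such that, for $0\le u\le\ell$,
\[
 S(u)=a_nK(u-\log n)+O\bigl(\sqrt x\,\ell^2+|R(u)|\bigr),
\]
where $x=e^u$ and $n=\lfloor x+\half\rfloor$.
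\end{lemma}

\begin{proof}
Put $c=1+1/\ell$, so that $x^{c-1/2}\le e\sqrt x$. Integrate $\frac1{2\pi i}\frac{\zeta'}{\zeta}(s)x^{s-1/2}$ anticlockwise around the rectangle with corners $c\pm iT$ and $-1\pm iT$. The zeros and the pole at $s=1$ give the value $S(u)-\sqrt x$. By (ii), the horizontal sides contribute $O(\sqrt x\,\ell^2)$.

By (iii), the left side contributes $x^{-3/2}\{\ell K(u)+R(u)\}$, where
\[
 R(u)=\frac1{2\pi}\int_{-T}^TE(t)e^{iut}\,dt,
 \qquad
 E(t)=-\frac{\zeta'}{\zeta}(-1+it)-\ell=\log\frac{|t|+2}{T}+O(1).
\]
Plancherel's theorem gives $\int_\R|R|^2=\frac1{2\pi}\int_{-T}^T|E|^2\ll T$. On the right side we integrate the Dirichlet series of $\zeta'/\zeta$ term by term. Altogether,
\[
 S(u)=a_1x^{-3/2}K(u)
 +\sum_{m\ge2}a_m\Bigl(\frac xm\Bigr)^{c-1/2}K\Bigl(\log\frac xm\Bigr)
 +O\bigl(\sqrt x\,\ell^2+|R(u)|\bigr).
\]

Count the first term on the right as the term $m=1$. In the term $m=n$, the power of $x/n$ is $1+O(|v|)$, where $v=u-\log n$ lies in $[-1,1]$. Since $|vK(v)|\le1$ and $a_n\ll\ell$, this term is $a_nK(v)+O(\ell)$. If $n\ne1$, then $u\ge\log\frac32$ and the term $m=1$ is $O(\ell)$. The remaining terms total
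\[
 \ll\sqrt x\sum_{m\ge2,\ m\ne n}\frac{\Lambda(m)}{m^c\,|\log(x/m)|}.
\]
The part of this sum with $m\notin(x/2,2x)$ is $\ll-\frac{\zeta'}{\zeta}(c)\ll\ell$. For $x/2<m<2x$ and $m\ne n$ we have
\[
 \frac{\Lambda(m)}{m^c}\ll\frac\ell x,
 \qquad
 \Bigl|\log\frac xm\Bigr|\ge\frac{|x-m|}{2x}\ge\frac{|n-m|}{4x},
\]
so this part is $\ll\ell\sum_{1\le j\le2x}1/j\ll\ell^2$.
\end{proof}

\begin{proposition}\label{prop:mean}
Let $L=\log(T/\ell^4)$. As $T\to\infty$ through admissible values,
\[
 I\le\bigl(\tfrac83+o(1)\bigr)L^2N(T).
\]
\end{proposition}

\begin{proof}
The symmetry $\rho\mapsto1-\rho$ shows that $S$ is even. Hence $I=\|S\|^2$, where
\[
 \|f\|^2=2\int_0^L(L-u)|f(u)|^2\,du.
\]
Let $M(u)=a_nK(u-\log n)$ be the main term in Lemma~\ref{lem:landau}. That lemma gives
\[
 \|S-M\|^2\ll L\,(e^L\ell^4+T)\ll TL.
\]

To bound $\|M\|^2$, divide $[0,L]$ according to the value of $n$. The range where $n=1$ contributes at most $2L\ell^2\int_0^\infty K^2=L\ell^2T/\pi$. On the range belonging to $n\ge2$ we have $0\le L-u\le L+1-\log n$, and $K(u-\log n)^2$ has integral at most $T/\pi$. Using $a_n^2\le\Lambda(n)(\log n)/n$, we obtain
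\[
 \|M\|^2\le\frac T\pi\biggl(L\ell^2+2\sum_{n\le e^{L+1}}\frac{\Lambda(n)}{n}(\log n)(L+1-\log n)\biggr).
\]
By (iv) and partial summation, the sum over $n$ is
\[
 \int_0^{L+1}y(L+1-y)\,dy+O(L^2)=\frac{L^3}6+O(L^2).
\]
Since $\ell\sim L$, it follows that $\|M\|^2\le(\frac43+o(1))TL^3/\pi$. By the triangle inequality the same bound holds for $\|S\|^2$. Finally, $TL/\pi\sim2N(T)$ by (i).
\end{proof}

\section{Critical-line proportions}
\label{sec:proportions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For admissible $T$, Propositions~\ref{prop:projection} and~\ref{prop:mean} give
\[
 4N(T)\le\bigl(\tfrac83+o(1)\bigr)\bigl(N(T)+N_0(T)\bigr),
\]
that is, $N_0(T)\ge(\half-o(1))N(T)$. For an arbitrary large height $Y$, choose an admissible $T\in[Y-1,Y]$. Then $N_0(Y)\ge N_0(T)$, and $N(Y)\sim N(T)$ by (i). Hence $\kappa_0\ge\half$.
\end{proof}

\subsection{Simple zeros}

Selberg's method detects zeros of odd order. The following known result \cite{AF} shows that our approach covers this refinement too. Let $N_1(T)$ be the number of simple zeros with $\beta=\half$ and $0<\gamma\le T$. The inequality \eqref{eq:simple} below is a case of \cite[Proposition~2.1]{Lamzouri}, and the two spaces in its proof are one-sided versions of two of Lamzouri's.

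\begin{theorem}\label{thm:simple}
We have $\liminf_{T\to\infty}N_1(T)/N(T)\ge\frac23$.
\end{theorem}

\begin{proof}
Keep the notation of Section~\ref{sec:projection}, with $V$ as in Proposition~\ref{prop:projection}, and write $N_1=N_1(T)$. Let $U\subseteq V$ be the span of the $e_\rho$ for which $\beta>\half$ or $\rho$ is a multiple zero on the line. Each of these functions accounts for at least two of the $2N-2N_1$ zeros that are multiple or off the line. Hence $\dim U\le N-N_1$, while $\dim V-\dim U\le2N_1$.

For those $2N-2N_1$ zeros, $\langle P_Ue_\rho,e_{\rho^*}\rangle=L$ as before. For the others, $\rho^*=\rho$ and $\langle P_Ue_\rho,e_\rho\rangle\ge0$. Adding \eqref{eq:pairing} for $U$ and for $V$, we find that
\[
 \iint S(u-v)\,\overline{(k_U+k_V)(u,v)}\,du\,dv\ge2L(2N-N_1).
\]
Extending an orthonormal basis of $U$ to one of $V$ shows that
\[
 \iint|k_U+k_V|^2=4\dim U+(\dim V-\dim U)\le2(2N-N_1).
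\]
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:simple}
 2L^2(2N-N_1)\le I.
\end{equation}
By Proposition~\ref{prop:mean}, $N_1\ge(\frac23-o(1))N$ for admissible $T$, and we pass to all heights as above.
\end{proof}

\section*{Declaration on the use of AI}
This paper, including its proofs, was written by the language model Claude. No step depends on machine computation.

\end{document}
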